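# Bounded Huygens fields are s-products: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grott and Rehren proved that in 1+1 dimensions every bounded conformal scalar Huygens field of odd scaling dimension is a weighted s-product of Buchholz's field $\psi\otimes\psi$. Their proof starts from a theorem of Baumann. We replace everything after that theorem by a one-page argument about the zeros of two entire functions. We also give a short proof of Baumann's theorem, so that the classification rests only on textbook facts.

## 1. Known results and what is new

Buchholz observed that the tensor product $B$ of two chiral free Fermi fields is a Bose field with bounded smeared operators (see [R]). The classification of such fields was obtained in two stages.

* Baumann [B] proved, in a 19-page paper, that the truncated functions of a bounded conformal Huygens field of odd dimension are multiples $c_{2n}V^T_{2n}$ of those of $B$.
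* Grott and Rehren [GR], quoting this result, proved that $c_{2n}=\sum_j\alpha_j^{2n}$ for summable positive weights $\alpha_j$. This makes the field an s-product.

The proof in [GR] expands correlations of multiple commutators in recursively defined partition polynomials and derives an infinite family of determinant inequalities. It then removes the largest weight, shows that the inequalities survive, iterates, and excludes a Gaussian remainder. I know of no simpler proof in the literature. Related four-dimensional results appear in [NST] and [NRT]. The latter uses an algebra of bilocal fields and a moment problem.

**What is new is the proof.** Section 3 replaces all the arguments of [GR, §§2–5]. It uses a single test function and needs no commutators, determinants, moment problem or iteration. Hadamard's theorem produces all the weights at once, as complex numbers. Boundedness and self-adjointness of one operator then force them to be real and summable.

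A reader who quotes Baumann's theorem, as [GR] do, can stop after Section 3. Section 4 proves the part of that theorem which we need. I claim no priority for the individual steps of that section.

Several ideas have precedents. The product $\prod_j\cosh\alpha_jz$ and its bound on the real axis occur in [GR]. Excluding an arithmetic progression of zeros by the Blaschke condition is familiar from the Müntz–Szász theorem. Lemma 2 follows the pattern of the Jost–Schroer theorem. Truncated functions given by sums over single loops also occur in [NST].

## 2. Setting and statement

Put $u=t+x$, $v=t-x$ and $\hat f(p)=\int e^{ipu}f(u)\,\mathrm du$. Fix an odd integer $d=2m+1\ge1$.

Let $\Phi(u,v)$ be a hermitean scalar Wightman field with unique cyclic vacuum $\Omega$, and write $\langle X\rangle=(\Omega,X\Omega)$. The spectrum condition says that the generators of the $u$- and $v$-translations are positive. The hypotheses are those of [GR]:

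* **(B)** $\Phi(F)$ is bounded for every test function $F$.
* **(H)** $\Phi$ commutes with itself at spacelike and timelike distance. That is, $[\Phi(u,v),\Phi(u',v')]=0$ when $u\ne u'$ and $v\ne v'$.
* **(C)** $\Phi$ is conformally covariant with scaling dimension $d$.

Let $\psi$ be the real chiral free Fermi field with two-point function
$$
\Delta(f_1,f_2)=\int_0^\infty p^{d-1}\hat f_1(-p)\hat f_2(p)\,\mathrm dp .
$$
Up to normalization, $\psi$ is the $m$-th derivative of the canonical Fermi field, and $\Delta$ has the kernel $(u_1-u_2-i0)^{-d}$. Buchholz's bounded field is
$$
B(u,v)=\psi(u)\otimes\psi(v).
$$

For a summable sequence of positive weights $\alpha_j$, the *weighted s-product* is
$$
B_\alpha(F)=\sum_j\alpha_jB_j(F).
$$
Here the $B_j$ are copies of $B$ on separate tensor factors, the sum converges in norm, and we restrict to the cyclic subspace of the product vacuum. The empty sequence gives the zero field.

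Let $W_n$ and $V_n$ be the Wightman functions of $\Phi$ and $B$. The truncated functions $W_n^T$ are defined by writing $W_n$ as the sum, over all partitions of its arguments, of the product of the $W^T$ of the blocks, each block in its original order. Truncated functions add under s-products, so those of $B_\alpha$ are
$$
\Big(\sum_j\alpha_j^n\Big)V_n^T. \tag{1}
$$

**Theorem** ([GR, Theorem 9]). *If $\Phi$ satisfies (B), (H) and (C), then $\Phi$ is unitarily equivalent to $B_\alpha$ for a finite or infinite sequence of weights $\alpha_j>0$ with $\sum_j\alpha_j<\infty$.*

We use Baumann's result in the following form, which asserts nothing about the signs of the constants.

**Proposition** (Baumann; proved in Section 4). *The odd truncated functions of $\Phi$ and $B$ vanish, and $W^T_{2n}=c_{2n}V^T_{2n}$ for some constants $c_{2n}\in\mathbb C$.*

## 3. Proof of the Theorem

We use two classical facts.

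* **Hadamard** [T, §8.24]. An entire function $g$ of order less than $1$ with $g(0)=1$ is a product $\prod_j(1+a_jw)$ with $\sum_j|a_j|<\infty$. The product may be finite or empty.
* **Blaschke** ([Ru, Theorem 15.23], transferred to a half-plane). If a bounded holomorphic function on $\operatorname{Re}z>0$ is not identically zero, its zeros satisfy $\sum_k\operatorname{Re}z_k/(1+|z_k|^2)<\infty$.

**Step 0: one test function.** Choose $f$ with $\hat f\in C_c^\infty(0,\infty)$ and $\Delta(\bar f,f)=1$, so that $\psi(f)$ is a normalized fermionic creation operator. Put $G=f\otimes f$ and $b=B(G)=\psi(f)\otimes\psi(f)$. Then
$$
b^2=0,\qquad b^*\Omega=0,\qquad b^*b\,\Omega=\Omega .
$$
Thus $e^{zb}=1+zb$, and $b+b^*$ exchanges the orthonormal vectors $\Omega$ and $b\Omega$. Hence
$$
\langle e^{zb^*}e^{zb}\rangle=1+z^2,\qquad \langle e^{z(b+b^*)}\rangle=\cosh z. \tag{2}
$$
With $Y=\Phi(G)$, the corresponding functions for $\Phi$ are
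$$
D(z)=\langle e^{zY^*}e^{zY}\rangle,\qquad E(z)=\langle e^{z(Y+Y^*)}\rangle .
$$
Both are entire by (B).

For any bounded field, the definition of the truncated functions gives the usual moment–cumulant formula near $z=0$:
$$
\log\langle e^{z\Phi(F)}e^{z\Phi(F')}\rangle=\sum_{k+l\ge1}\frac{z^{k+l}}{k!\,l!}\,W^T_{k+l}\big(F^{\otimes k}\otimes F'^{\otimes l}\big). \tag{3}
$$
By the Proposition, passing from $B$ to $\Phi$ multiplies the coefficient of $z^{2n}$ in (3) by $c_{2n}$, and the odd coefficients are zero. Write $\log\cosh z=\sum_{n\ge1}\gamma_nz^{2n}$. Then (2) gives
$$
\log D(z)=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\,c_{2n}z^{2n},\qquad
\log E(z)=\sum_{n\ge1}\gamma_n\,c_{2n}z^{2n}. \tag{4}
$$

**Step 1: complex weights exist.** By (4), $D$ is even. Also $|D(z)|\le e^{2\|Y\||z|}$, so $D$ has order at most $\frac12$ as a function of $z^2$. By Hadamard's theorem,
$$
D(z)=\prod_j(1+\alpha_j^2z^2),\qquad \alpha_j\in\mathbb C\setminus\{0\},\qquad \sum_j|\alpha_j|^2<\infty .
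$$
Taking logarithms and comparing with (4) gives
$$
c_{2n}=\sum_j\alpha_j^{2n}\qquad\text{for all }n\ge1. \tag{5}
$$
Insert (5) into the second formula of (4). For small $z$ the double series converges absolutely and equals $\sum_j\log\cosh\alpha_jz$. Hence
$$
E(z)=\prod_j\cosh\alpha_jz . \tag{6}
$$
This holds for all $z\in\mathbb C$, because $\sum_j|\alpha_j|^2<\infty$ makes the product entire.

**Step 2: the weights are real.** The operator $Y+Y^*$ is self-adjoint. If $\lambda$ is its norm, the spectral theorem gives
$$
|E(z)|\le e^{\lambda|\operatorname{Re}z|}. \tag{7}
$$
So $e^{-\lambda z}E(z)$ is bounded on $\operatorname{Re}z>0$, and it is not identically zero.

Suppose some $\alpha_j$ is not real. Then one of the numbers $\zeta=\pm i\pi/(2\alpha_j)$ has positive real part. By (6), $E$ vanishes at $\zeta,3\zeta,5\zeta,\dots$. The Blaschke sum over these zeros diverges like the harmonic series, a contradiction.

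Thus every $\alpha_j$ is real. Only $\alpha_j^2$ matters, so we may take $\alpha_j>0$.

**Step 3: the weights are summable.** For $z>0$ every factor in (6) is at least $1$. So (7) gives, for each finite $J$,
$$
2^{-J}e^{(\alpha_1+\dots+\alpha_J)z}\le E(z)\le e^{\lambda z}.
$$
Letting $z\to\infty$ shows that $\sum_j\alpha_j\le\lambda$.

Therefore $B_\alpha$ is defined. By (1), (5) and the Proposition, it has the same truncated functions as $\Phi$, hence the same Wightman functions. The map
$$
\Phi(F_1)\cdots\Phi(F_n)\Omega\ \longmapsto\ B_\alpha(F_1)\cdots B_\alpha(F_n)\Omega
$$
extends to the required unitary. ∎

## 4. Proof of Baumann's proposition

We show that in each light-cone variable $\Phi$ has the commutator of a free field, up to an operator coefficient. This gives a Wick expansion in each variable. Clustering and permutation symmetry then leave one free constant for each $n$.

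### Standard facts

We use three general properties of Wightman fields.

* **Reeh–Schlieder** [SW, Theorem 4-3]. A polynomial in fields with compactly supported test functions is zero if it annihilates $\Omega$.
* **Uniqueness** [SW, Theorem 2-17]. A linear combination of truncated $n$-point functions that vanishes on a nonempty open set vanishes identically. Indeed, it is a boundary value of a function holomorphic in the forward tube.
* **Clustering.** A truncated function, smeared with compactly supported test functions, tends to $0$ when a nonempty proper subset of its arguments is translated to spacelike infinity.

For bounded fields, clustering holds in every spacetime dimension for a simple reason. Weak limit points of the translates of a local operator commute with all fields, so they are scalars by irreducibility [SW, Theorem 4-5]. The Wightman functions therefore factorize in the limit.

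From (C) we need only the following two consequences of the conformal Ward identities, and their counterparts in $v$. First, there are unitaries $U_s$, $s>0$, fixing $\Omega$, with
$$
U_s\Phi(u,v)U_s^*=s^{d/2}\Phi(su,v). \tag{8}
$$
Second, the special conformal generator $L$ acts on the span of the vectors $\Phi(F_1)\cdots\Phi(F_n)\Omega$ and satisfies
$$
[L,\Phi(F)]=\Phi(KF),\qquad K=u^2\partial_u+(2-d)u. \tag{9}
$$

Finally, let $A(u)$ be an operator-valued distribution, covariant under $u$-translations, with $U_sA(u)U_s^*=s^\delta A(su)$. The Bochner–Schwartz theorem and the spectrum condition give a positive tempered measure $\mu$ on $[0,\infty)$ with
$$
\|A(f)\Omega\|^2=\int|\hat f|^2\,\mathrm d\mu,\qquad \mu([0,s])=s^{2\delta}\mu([0,1]). \tag{10}
$$
The second identity follows from the first by scaling. Since $\mu([0,s])$ is nondecreasing in $s$, we have $\mu=0$ if $\delta<0$, and $\mu$ is concentrated at $0$ if $\delta=0$.

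### The commutator

Fix $g_1,\dots,g_n\in C_c^\infty(\mathbb R)$ with pairwise disjoint supports, and put $\phi_j(f)=\Phi(f\otimes g_j)$. For $i\ne j$, hypothesis (H) says that $\phi_i(f)$ and $\phi_j(h)$ commute when $f$ and $h$ have disjoint supports.

**Lemma 1.** *For $i\ne j$ there is a bounded operator $C_{ij}$ such that, for all Schwartz functions $f,h$,*
$$
[\phi_i(f),\phi_j(h)]=C_{ij}\int_{\mathbb R}p^{d-1}\hat f(-p)\hat h(p)\,\mathrm dp .
$$
*It commutes with the $u$-translations and with $\phi_l$ for every $l\ne i,j$.*

*Proof.* By temperedness it suffices to treat compactly supported test functions. The matrix elements of $[\phi_i(u),\phi_j(u')]$ are tempered distributions supported on the diagonal. Such a distribution is a finite sum of transversal derivatives of distributions on the diagonal [H, Theorem 2.3.5]. Thus
$$
[\phi_i(f),\phi_j(h)]=\sum_{k\ge0}A_k(f^{(k)}h), \tag{11}
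$$
with finitely many nonzero terms in each matrix element, where
$$
A_k(h)=\frac1{k!}\iint\chi(u)\,(u-u')^k\,h(u')\,[\phi_i(u),\phi_j(u')]\,\mathrm du\,\mathrm du' . \tag{12}
$$
Here $\chi\in C_c^\infty$ is any function equal to $1$ near $\operatorname{supp}h$. Expanding $(u-u')^k$ shows that $A_k(h)$ is a finite sum of commutators of compactly smeared fields. The distribution $A_k$ is translation covariant, and by (8) it has scaling exponent $\delta=d-1-k$.

*The terms with $k\ge d-1$.* By (10) and Reeh–Schlieder, $A_k=0$ for $k\ge d$, and $A_{d-1}(h)=0$ whenever $\int h=0$. Hence $A_{d-1}(h)=C\int h$ for a bounded operator $C$ that commutes with the $u$-translations. We can compute $C$ from (12) with $h$ and $\chi$ supported outside any given compact set. So $C$ commutes with $\phi_l$ for $l\ne i,j$.

*The terms with $k\le d-2$.* These occur only if $d\ge3$. By (12), they vanish once we prove the following for $0\le k\le d-2$:
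$$
[\phi_i(f),\phi_j(h)]=0\quad\text{whenever } f(u)=u^k\text{ near }\operatorname{supp}h. \tag{13}
$$
Note that this commutator depends on $f$ only through its values near $\operatorname{supp}h$.

For $k=0$ we may therefore take $f(u)=\eta(u/s)$, where $\eta\in C_c^\infty$ equals $1$ near $0$ and $s$ is large. By (B) and (8),
$$
\|\phi_i(\eta(\cdot/s))\|=s^{1-d/2}\|\phi_i(\eta)\|\longrightarrow0\qquad(s\to\infty).
$$
This proves (13) for $k=0$.

Suppose (13) holds for some $k<d-2$. Commuting it with $L$ and using (9) gives
$$
[\phi_i(Kf),\phi_j(h)]+[\phi_i(f),\phi_j(Kh)]=0 .
$$
The second term vanishes by (13). Near $\operatorname{supp}h$ we have $Kf=(k+2-d)u^{k+1}$, and $k+2-d\neq0$. So (13) holds for $k+1$.

Thus (11) reduces to $C\int f^{(d-1)}h$. Plancherel's formula gives the claim, with $C_{ij}$ a constant multiple of $C$. ∎

### Wick expansion

Let $O\subset\mathbb R^n$ be the open set of points with distinct coordinates. For a pairing $\sigma$ of $\{1,\dots,n\}$, define on $O$
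$$
e_\sigma(u)=\prod_{\{i<j\}\in\sigma}(u_i-u_j)^{-d}.
$$
These functions are linearly independent. Indeed, let the two points of each pair of $\sigma$ merge while different pairs stay apart. Then $e_\tau/e_\sigma\to0$ for every $\tau\ne\sigma$. Let $\mathcal E$ be the span of the $e_\sigma$. For odd $n$ there are no pairings, and $\mathcal E=0$.

**Lemma 2.** *On $O\times O$, the distribution $W_n$ is a linear combination of the functions $e_\sigma(u)e_\tau(v)$.*

*Proof.* Abbreviate $\phi_j=\phi_j(f_j)$. We claim that for every vector $\Psi$ invariant under the $u$-translations,
$$
(\Psi,\phi_1\cdots\phi_n\Omega)=\sum_{j<n}\Delta(f_j,f_n)\,\big(C_{jn}^*\Psi,\ \phi_1\cdots\phi_{j-1}\phi_{j+1}\cdots\phi_{n-1}\Omega\big). \tag{14}
$$
If $\hat f_n\in C_c^\infty(0,\infty)$, the spectrum condition gives $\phi_n^*\Psi=0$. Moving $\phi_n$ to the left by Lemma 1 then yields (14).

Such $f_n$ are dense for the seminorm $\Delta(\bar f_n,f_n)^{1/2}$, and both sides of (14) are continuous in this seminorm. For the right side this is the Cauchy–Schwarz inequality. For the left side, (10) with $\delta=d/2$ gives $\|\phi_n\Omega\|^2=\text{const}\cdot\Delta(\bar f_n,f_n)$. So (14) holds for all $f_n$.

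The vectors $C_{jn}^*\Psi$ are again invariant, so we can iterate (14), starting from $\Psi=\Omega$. This shows that $W_n$, smeared in the $v$-variables with $g=g_1\otimes\dots\otimes g_n$, restricts on $O$ to an element $W_n(\cdot\,;g)$ of $\mathcal E$. These $g$ span a dense subspace of $C_c^\infty(O)$, and $\mathcal E$ is finite-dimensional. So the same holds for every $g\in C_c^\infty(O)$.

Choose test functions $h_\sigma\in C_c^\infty(O)$ dual to the $e_\sigma$. On $O\times O$ we then have
$$
W_n(u;v)=\sum_\sigma e_\sigma(u)\,W_n(h_\sigma;v).
$$
The same argument with $u$ and $v$ exchanged shows that each $W_n(h_\sigma;\cdot)$ lies in $\mathcal E$. ∎

### Conclusion

Truncated functions are sums of products of Wightman functions in disjoint sets of variables. So Lemma 2 gives constants $t_{\sigma\tau}$ with
$$
W_n^T=\sum_{\sigma,\tau}t_{\sigma\tau}\,e_\sigma(u)e_\tau(v)\qquad\text{on }O\times O. \tag{15}
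$$
For odd $n$ the sum is empty, and $W_n^T=0$ everywhere by uniqueness. Now let $n$ be even.

Take a nonempty proper subset $I\subset\{1,\dots,n\}$. Replace $(u_i,v_i)$ by $(u_i+a,v_i-a)$ for $i\in I$, and let $a\to\infty$. A term of (15) tends to $0$ if some pair of $\sigma$ or $\tau$ joins $I$ to its complement. All other terms are unchanged, so by clustering and linear independence their coefficients vanish.

Hence $t_{\sigma\tau}\ne0$ only if the graph $\sigma\cup\tau$ is connected. A connected union of two pairings is a single cycle with edges alternately in $\sigma$ and $\tau$ (a double edge if $n=2$). So up to sign, every surviving $e_\sigma(u)e_\tau(v)$ is obtained by permuting the points $(u_i,v_i)$ in the one function
$$
\Gamma=\big[(u_1-u_2)(v_2-v_3)(u_3-u_4)\cdots(u_{n-1}-u_n)(v_n-v_1)\big]^{-d}.
$$
By (H), $W_n^T$ is symmetric under these permutations on $O\times O$. Averaging (15) over them shows that there $W_n^T$ is a multiple of the symmetrization of $\Gamma$.

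The same reasoning applies to $V_n^T$. It has the form (15) by Wick's theorem, and $B$ satisfies (H) and clustering. In particular $V_n^T=0$ for odd $n$.

For even $n$ we have $V_n^T\ne0$. This follows from (2) and from (3) applied to $B$, because the coefficient of $z^n$ in $\log(1+z^2)$ is nonzero. Neither formula used the Proposition. By uniqueness, $V_n^T$ does not vanish identically on $O\times O$.

Therefore $W_n^T=c_nV_n^T$ on $O\times O$ for some constant $c_n$. By uniqueness, this identity holds everywhere. ∎

## 5. Remarks

1. The proof identifies the weights directly. The numbers $\pm i/\alpha_j$ are the zeros of $D$, counted with multiplicity. In particular, the weights are unique up to order.

2. The proof treats $u$ and $v$ separately. It therefore also covers the extension noted in [GR, §6] to unequal half-integer chiral dimensions $d_+/2$ and $d_-/2$. Use $d_+$ in the $u$-variables and $d_-$ in the $v$-variables, and normalize the two factors of $G$ separately.
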